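\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{rema}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eqdef}{\overset{def}{=}}

\title{A short proof of weak-strong uniqueness\\ for isentropic compressible viscous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short and complete proofs of Germain's two weak-strong uniqueness theorems for the isentropic compressible Navier-Stokes system on the torus. For the main one, the weak solution is tested against the mollified velocity and enthalpy of the strong solution, and one pointwise inequality closes the estimate. The argument needs neither the hypothesis on the gradients of the densities nor the restriction $\gamma>d/2$.
\end{abstract}

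\section{Introduction}

\subsection{Presentation of the equation}

Let $\mathbb{T}^d$, $d\geq 2$, be the torus of unit volume. The density $\rho\geq 0$ and the velocity $u$ of an isentropic viscous fluid obey
\begin{equation}
\label{NS}
\left\{ \begin{array}{l}
\partial_t \rho + \dv(\rho u) = 0 \\
\partial_t(\rho u) + \dv(\rho u\otimes u) + \nabla \rho^\gamma = Lu \\
(\rho,\rho u)_{|t=0} = (\rho_0,\rho_0u_0) \,,
\end{array} \right.
\end{equation}
where $\gamma>1$ and $L=\mu\Delta+(\lambda+\mu)\nabla\dv$, with $\mu>0$ and $\lambda+2\mu>0$. The bilinear form of $-L$,
$$
B(u,w)\eqdef\int \big(\mu\nabla u:\nabla w+(\lambda+\mu)\dv u\,\dv w\big)\,dx \,,
$$
satisfies $B(w,w)\geq\min(\mu,\lambda+2\mu)\|\nabla w\|_2^2$, since $\|\dv w\|_2\leq\|\nabla w\|_2$.

The data always satisfy $\rho_0\in L^\gamma$, $\sqrt{\rho_0}u_0\in L^2$ and $\mathcal{M}\eqdef\int\rho_0\,dx>0$. (For zero mass, every $u$ depending only on $t$ is a solution.) We fix $T<\infty$ and write $L^p_TL^q$ for $L^p([0,T],L^q(\mathbb{T}^d))$.

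\subsection{Weak and strong solutions}

A \emph{weak solution} is a distributional solution of~(\ref{NS}) such that
$$
\rho\in L^\infty_TL^\gamma\,,\qquad \sqrt\rho\,u\in L^\infty_TL^2\,,\qquad \nabla u\in L^2_TL^2\,,
$$
and which satisfies, for almost every $t$, the energy inequality
\begin{equation}
\label{energy}
\left[\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)dx\right]_0^t+\int_0^tB(u,u)\,ds\leq 0\,.
\end{equation}
The energy inequality is also part of the notion of weak solution in~\cite{Germain}: see Section 1.1 there, and the discussion after Theorem 2.1. We have written it with its exact constants. As usual, $\rho$ and $\rho u$ are taken weakly continuous in time.

Global weak solutions were constructed by Lions~\cite{Lions}, and by Feireisl, Novotn\'y and Petzeltov\'a~\cite{FNP} for a wider range of $\gamma$. Strong solutions exist for regular data, for a short time or under a smallness condition: see Danchin~\cite{Danchin} and Cho, Choe and Kim~\cite{CCK}.

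\subsection{Weak-strong uniqueness}

The question is which bounds on one solution force every weak solution with the same data to coincide with it. After the work of Desjardins~\cite{Desjardins}, Germain~\cite{Germain} gave two criteria. The first rests on the relative entropy method of Dafermos~\cite{Dafermos}. It assumes an integrability condition on the gradients of the densities, intended for a regularization step which is not carried out in~\cite{Germain}.

Feireisl, Novotn\'y and Sun~\cite{FNS} removed this condition for a class of suitable weak solutions. Feireisl, Jin and Novotn\'y~\cite{FJN} did so for all weak solutions. Theirs is the standard proof, the simplest we know of, and the closest to ours. It asks more of the strong solution $(\bar\rho,\bar u)$: on a bounded domain of $\mathbb{R}^3$, the density $\bar\rho$ is bounded above and below, and $\nabla\bar\rho,\nabla^2\bar u\in L^2_TL^q$ with $q>\max(3,\frac{3}{\gamma-1})$. Later results cover dissipative solutions~\cite{GLY}, vacuum~\cite{FN}, and, by a different method, rough bounded densities in dimension two~\cite{PV}.

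\section{Results obtained}

Throughout, $n=d$ if $d\geq3$, and $n$ is any number in $(2,\infty)$ if $d=2$. In both cases $H^1\hookrightarrow L^{\frac{2n}{n-2}}$. We also set
$$
\theta\eqdef\min(1,\gamma-1)\,.
$$
The main theorem is the following.

\begin{theo}
\label{main}
Let $\gamma>1$, and let $(\bar\rho,\bar u)$ be a weak solution such that $\bar\rho\geq c>0$,
\begin{equation}
\label{hyp}
\nabla\bar u\in L^1_TL^\infty\qquad\mbox{and}\qquad L\bar u\in L^{\frac{2}{2-\kappa}}_TL^{\frac n\kappa}\quad\mbox{for }\kappa\in\{\theta,1\}\,.
\end{equation}
Then every weak solution with the same data equals $(\bar\rho,\bar u)$ on $[0,T]$.
\end{theo}

This contains Theorem 2.1 of~\cite{Germain}. Indeed, $\kappa=1$ gives $L\bar u\in L^2_TL^n$, and if $\gamma<2$, then $\kappa=\theta$ gives $L\bar u\in L_T^{2/(3-\gamma)}L^{n/(\gamma-1)}$. These are the four cases of~\cite{Germain}, with $n$ close to $2$ if $d=2$. The further assumptions made there, that $\gamma>\frac d2$ and that $\nabla\rho,\nabla\bar\rho\in L^{2\gamma}_TL^{(\frac1{2\gamma}+\frac1d)^{-1}}$, are not needed.

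\bigskip

The same starting point gives Theorem 2.2 of~\cite{Germain}, which allows vacuum.

\begin{theo}
\label{vacuum}
Let $\rho_0\in L^\infty$, and let $(\bar\rho,\bar u)$ be a weak solution with bounded density such that
$$
\nabla\bar\rho\in L^\infty_TL^n\,,\qquad\nabla\bar u\in L^1_TL^\infty\,,\qquad\sqrt t\,(\partial_t\bar u+\bar u\cdot\nabla\bar u)\in L^2_TL^n\,.
$$
Then every weak solution with bounded density and the same data equals $(\bar\rho,\bar u)$ on $[0,T]$.
\end{theo}

We use the same relative entropy as~\cite{Germain,FJN}. The argument around it is simplified as follows.
\begin{itemize}
\item We describe the strong solution by $\bar u$ and its enthalpy $h=\frac\gamma{\gamma-1}\bar\rho^{\gamma-1}$. The left-hand sides of their equations are exactly what testing the weak solution produces, so the key inequality follows by substitution. The general relative entropy inequality of~\cite{FJN}, and the rearrangement of its remainder, are bypassed.

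\item The pressure force $\nabla h$ is linear in $h$. It therefore commutes with mollification, and disappears before any limit is taken. In~\cite{FJN}, the terms containing $\partial_t\bar u$, $\partial_th$ and $\nabla h$ must each make sense, which accounts for the stronger hypotheses (see Remark 4.2 there).

\item One pointwise bound and one H\"older inequality handle all $d$ and $\gamma$. They replace the separate estimates on two regions in~\cite{Germain}, and on three in~\cite{FJN}.

\item The weighted Poincar\'e inequality, obtained by compactness in~\cite{Germain}, takes two lines and holds for all $\gamma>1$.

\item For Theorem~\ref{vacuum}, the formula for the mean of $u-\bar u$ and the generalized Gronwall lemma of~\cite{Germain} are unnecessary.
\end{itemize}

Lemmas~\ref{commutator} and~\ref{enthalpy} below serve only to reach the low regularity~(\ref{hyp}), that is, to supply the step omitted in~\cite{Germain}. For a smooth $(\bar\rho,\bar u)$ one can skip them and take $\ep=0$.

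\section{Proof of Theorem~\ref{main}}

Let $(\rho,u)$ be a weak solution with the same data as $(\bar\rho,\bar u)$. We omit $dx$ and $ds$ in integrals, and constants $C$ may depend on both solutions, but not on $t$ or $\ep$. We first record two facts which hold for any weak solution.

\medskip

The first is the weighted Poincar\'e inequality
\begin{equation}
\label{poincare}
\|w\|_{H^1}^2\leq C\big(B(w,w)+\|\sqrt\rho\,w\|_2^2\big)\,,
\end{equation}
which shows in particular that $u\in L^2_TH^1$. Only the mean $\langle w\rangle$ of $w$ needs a bound, and it is provided by H\"older's inequality:
$$
|\langle w\rangle|\int\sqrt\rho\leq\|\sqrt\rho\,w\|_2+\sqrt{\mathcal M}\,\|w-\langle w\rangle\|_2\,,\qquad
\mathcal M^{2\gamma-1}\leq\Big(\int\sqrt\rho\Big)^{2\gamma-2}\int\rho^\gamma\,.
$$

The second is the weak formulation. By approximation, it accepts any test function in $L^\infty_TW^{1,\infty}$ with time derivative in $L^1_TL^\infty$. Take a vector field $w$ and a scalar $k$ in this class. As in~\cite{FJN}, test the momentum equation with $w$ and the mass equation with $k-\frac12|w|^2$. Writing $W=u-w$ and $D_w=\partial_t+w\cdot\nabla$, so that $\partial_t+u\cdot\nabla=D_w+W\cdot\nabla$, the sum is
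\begin{equation}
\label{test}
\begin{split}
\frac d{dt}\int\rho\Big(u\cdot w&-\frac12|w|^2+k\Big)+B(u,w)\\
&=\int\Big(\rho W\cdot(W\cdot\nabla w+D_ww+\nabla k)+\rho D_wk+\rho^\gamma\dv w\Big)\,.
\end{split}
\end{equation}

\medskip

Now set
$$
U\eqdef u-\bar u\,,\qquad\sigma\eqdef\frac\rho{\bar\rho}\,,\qquad h\eqdef\frac\gamma{\gamma-1}\bar\rho^{\gamma-1}\,,\qquad f\eqdef\frac{L\bar u}{\bar\rho}\,,\qquad\Lambda(t)\eqdef\|\nabla\bar u(t)\|_\infty\,,
$$
and define the relative entropy $E$ by
$$
F\eqdef\frac{\rho^\gamma}{\gamma-1}-\rho h+\bar\rho^\gamma\,,\qquad e\eqdef\frac12\rho|U|^2+F\,,\qquad E(t)\eqdef\int e\,.
$$

\begin{lem}
\label{key}
The function $E$ is bounded, and for almost every $t$,
\begin{equation}
\label{relative}
E(t)+\int_0^tB(U,U)\leq-\int_0^t\!\!\int\Big(\rho U\cdot(U\cdot\nabla\bar u)+(\gamma-1)F\dv\bar u+(\sigma-1)L\bar u\cdot U\Big)\,.
\end{equation}
\end{lem}

\begin{rema}
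Up to normalization, this is the inequality derived formally in~\cite{Germain}. We obtain it from~(\ref{test}) by mollifying $(\bar u,h)$. The grouping $D_ww+\nabla k$ also appears in~\cite{FN}. Mollified strong solutions are used in~\cite{FGJ,GLY}, where the density is mollified and is assumed to have some regularity.
\end{rema}

Let $g_\ep(x)=\int_{\mathbb R^d}g(x-\ep z)\eta(z)\,dz$, where $\eta(z)=c_d(1+|z|^2)^{-d}$ has integral one. This kernel has a finite first moment and satisfies $(1+|z|)|\nabla\eta|\leq C\eta$; kernels with this kind of property are used in~\cite{BJ}. We write
$$
Dg\eqdef\partial_tg+\dv(g\bar u)-g\dv\bar u\,,\qquad D_\ep\eqdef\partial_t+\bar u_\ep\cdot\nabla\,,\qquad p\eqdef\frac{2\gamma}{\gamma-1}\,.
$$
Note that $h\in L^\infty_TL^{p/2}$, and that $p/2$ is conjugate to $\gamma$. Since $\bar\rho\geq c$, we have $\bar u\in L^\infty_TL^2\cap L^1_TW^{1,\infty}$, and $f$ has the integrability assumed of $L\bar u$.

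The next lemma is a form of Friedrichs' commutator lemma (see~\cite{DL}).

\begin{lem}
\label{commutator}
Let $g\in L^\infty_TL^q$, $1\leq q<\infty$. Then $K_\ep=D_\ep g_\ep-(Dg)_\ep$ satisfies $|K_\ep|\leq C\Lambda|g|_\ep$, and tends to $0$ in $L^1_TL^q$.
\end{lem}

\textsc{Proof:} The time derivatives cancel, leaving
$$
K_\ep(x)=\int_{\mathbb R^d}\frac{\bar u_\ep(x)-\bar u(x-\ep z)}\ep\cdot\nabla\eta(z)\,g(x-\ep z)\,dz+(g\dv\bar u)_\ep(x)\,.
$$
The quotient is at most $C(1+|z|)\Lambda$, which gives the bound. At a fixed time, the maps $g\mapsto K_\ep$ are thus uniformly bounded on $L^q$. For smooth $g$, $K_\ep=\bar u_\ep\cdot\nabla g_\ep-(\bar u\cdot\nabla g)_\ep$ tends to $0$. We conclude by density, and then by dominated convergence in time. $\blacksquare$

\begin{lem}
\label{enthalpy}
Let $P=\bar\rho^\gamma$. In the sense of distributions, with the data determined by $(\rho_0,u_0)$,
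\begin{equation}
\label{strong}
DP=-\gamma P\dv\bar u\,,\qquad Dh=-(\gamma-1)h\dv\bar u\,,\qquad D\bar u+\nabla h=f\,.
\end{equation}
Moreover, $u_0\in L^p$ and $\bar u\in L^\infty_TL^p$.
\end{lem}

\textsc{Proof:} Suppose that $g^\ep(t)\to g(t)$ in $L^1$, boundedly in time, for $t=0$ and almost every $t$. Then $D_\ep g^\ep\to Dg$ in distributions, initial data included, because $\bar u_\ep$ and $\dv\bar u_\ep$ converge almost everywhere and are dominated by $C\|\bar u(t)\|_{W^{1,\infty}}$. So we may apply the chain rule to mollified functions and let $\ep\to0$.

By Lemma~\ref{commutator}, $D_\ep\bar\rho_\ep\to-\bar\rho\dv\bar u$ in $L^1_TL^\gamma$. Multiply by $\alpha(\bar\rho_\ep)^{\alpha-1}$, with $\alpha=\gamma$ or $\gamma-1$. This factor converges in $L^{p/2}$ at each time, boundedly, and the first two equations follow.

For the third, let $m=\bar\rho\bar u$, so that $Dm+\nabla P=L\bar u-m\dv\bar u$. We mollify, and divide by $P_\ep^{1/\gamma}\geq c$, which keeps the pressure term a gradient:
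$$
D_\ep\bigg(\frac{m_\ep}{P_\ep^{1/\gamma}}\bigg)+\frac\gamma{\gamma-1}\nabla P_\ep^{1-1/\gamma}=\frac1{P_\ep^{1/\gamma}}\bigg(D_\ep m_\ep+\nabla P_\ep-m_\ep\frac{D_\ep P_\ep}{\gamma P_\ep}\bigg)\,.
$$
By Lemma~\ref{commutator} with $q=1$, $D_\ep m_\ep+\nabla P_\ep\to L\bar u-m\dv\bar u$ in $L^1_TL^1$, while $D_\ep P_\ep/(\gamma P_\ep)$ is bounded by $C\Lambda$ and tends to $-\dv\bar u$ in measure. Hence the right-hand side tends to $f$ in $L^1_TL^1$, which proves~(\ref{strong}).

Finally, $L$ is elliptic, so $\bar u\in L^2_TW^{2,n}\subset L^2_TW^{1,2p}$. Let $y=1+\|\bar u_\ep\|_p^p$ and $\varphi=|\bar u_\ep|^{p-2}\bar u_\ep$. The last equation of~(\ref{strong}), H\"older's inequality, and the bound $\|\varphi\|_{\frac d{d-1}}\leq C\|\varphi\|_{W^{1,1}}\leq C\|\bar u\|_{W^{1,p}}\,y$ give
\begin{equation*}
\begin{split}
|y'|&=p\,\bigg|\int\Big(\varphi\cdot(f-\bar u\cdot\nabla\bar u)_\ep+h_\ep\dv\varphi\Big)\bigg|\\
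&\leq C\Big(\|f\|_d\|\bar u\|_{W^{1,p}}+\|\bar u\|_{W^{1,2p}}^2+\|h\|_{p/2}\,\Lambda\Big)\,y\,.
\end{split}
\end{equation*}
The coefficient is integrable. Gronwall's lemma, applied forward and backward from a time at which $\bar u\in L^p$, bounds $y$ on $[0,T]$ uniformly in $\ep$. $\blacksquare$

\bigskip

We will use twice the following consequence of the inequalities of H\"older and Sobolev: for $b\geq0$ and $0<\kappa\leq1$,
\begin{equation}
\label{holder}
\int|g|\,b^{1-\frac\kappa2}|w|^\kappa\leq C\|g\|_{n/\kappa}\,\|b\|_1^{1-\frac\kappa2}\,\|w\|_{H^1}^\kappa\,.
\end{equation}

\textsc{Proof of Lemma~\ref{key}:} Take $(w,k)=(\bar u_\ep,h_\ep)$ in~(\ref{test}), integrate in time, and subtract from~(\ref{energy}). With $W=u-\bar u_\ep$,
\begin{equation}
\label{mollified}
\begin{split}
&\left[\int\Big(\frac12\rho|W|^2+\frac{\rho^\gamma}{\gamma-1}-\rho h_\ep\Big)\right]_0^t+\int_0^tB(u,W)\\
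&\qquad\leq-\int_0^t\!\!\int\Big(\rho W\cdot(W\cdot\nabla\bar u_\ep+D_\ep\bar u_\ep+\nabla h_\ep)+\rho D_\ep h_\ep+\rho^\gamma\dv\bar u_\ep\Big)\,.
\end{split}
\end{equation}
Since $\|\sqrt\rho\,w\|_2\leq C\|w\|_p$, Lemma~\ref{enthalpy} shows that $E$ is bounded, and that $\sqrt\rho\,W\to\sqrt\rho\,U$ in $L^2$, boundedly in time, for $t=0$ and almost every $t$. By Lemma~\ref{commutator} and~(\ref{strong}),
$$
D_\ep\bar u_\ep+\nabla h_\ep-f_\ep\to0\ \mbox{ in }L^1_TL^p\,,\qquad D_\ep h_\ep\to-(\gamma-1)h\dv\bar u\ \mbox{ in }L^1_TL^{p/2}\,.
$$
Together with $|\nabla\bar u_\ep|\leq\Lambda$, this gives the limit of every term except $\int_0^t\!\int\rho W\cdot f_\ep$. For that one, $f_\ep\to f$ in $L_T^{2/(2-\theta)}L^{n/\theta}$. Moreover $\rho W$ is bounded in the dual space, by~(\ref{holder}) and the inequality $\rho|W|\leq(\rho^{1+\theta}+\rho|W|^2)^{1-\theta/2}|W|^\theta$, so it converges weakly there to $\rho U$. The right-hand side of~(\ref{mollified}) therefore tends to
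$$
-\int_0^t\!\!\int\Big(\rho U\cdot(U\cdot\nabla\bar u)+\sigma L\bar u\cdot U+\big(\rho^\gamma-(\gamma-1)\rho h\big)\dv\bar u\Big)\,.
$$
Add the identity $\big[\int P\big]_0^t=-(\gamma-1)\int_0^t\!\int P\dv\bar u$, which comes from~(\ref{strong}). Since $E(0)=0$ and $B(u,U)=B(U,U)-\int L\bar u\cdot U$, the result is~(\ref{relative}). $\blacksquare$

\bigskip

\textsc{Proof of Theorem~\ref{main}:} By Taylor's formula, and since $1-\xi\leq1-\xi+\xi\sigma\leq1+\sigma$ for $\xi\in[0,1]$,
$$
F=\gamma\bar\rho^\gamma(\sigma-1)^2\int_0^1(1-\xi)(1-\xi+\xi\sigma)^{\gamma-2}\,d\xi\geq\frac{(\sigma-1)^2}{C(1+\sigma)^{1-\theta}}\,.
$$
As $\sigma\leq\rho/c$, this gives the pointwise bound
$$
|\sigma-1|\,|U|\leq C\sqrt F\,\Big(|U|+(\rho|U|^2)^{\frac{1-\theta}2}|U|^\theta\Big)\leq C\sum_{\kappa\in\{\theta,1\}}e^{1-\frac\kappa2}|U|^\kappa\,.
$$
By~(\ref{holder}), Young's inequality and~(\ref{poincare}),
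$$
\int|(\sigma-1)L\bar u\cdot U|\leq B(U,U)+C\Big(1+\sum_\kappa\|L\bar u\|_{n/\kappa}^{\frac2{2-\kappa}}\Big)E\,.
$$
The other two terms on the right of~(\ref{relative}) are pointwise at most $C\Lambda e$. Thus
$$
E(t)\leq C\int_0^t\Big(1+\Lambda+\sum_\kappa\|L\bar u\|_{n/\kappa}^{\frac2{2-\kappa}}\Big)E\,.
$$
The coefficient is integrable by~(\ref{hyp}), so $E=0$ by Gronwall's lemma. Hence $\rho=\bar\rho\geq c$ and $u=\bar u$. $\blacksquare$

\section{Proof of Theorem~\ref{vacuum}}

We keep the notations $U$ and $\Lambda$, and set
$$
R\eqdef\rho-\bar\rho\,,\qquad a\eqdef\partial_t\bar u+\bar u\cdot\nabla\bar u\,,\qquad Y(t)\eqdef\|\sqrt\rho\,U(t)\|_2^2+\int_0^t\|U\|_{H^1}^2\,.
$$
As in~\cite{Germain}, we estimate $R$ in $L^2$, and then the kinetic energy of $U$. We use the renormalization theorem of DiPerna and Lions~\cite{DL} in the following form. If $u\in L^2_TH^1$, and a bounded function $g$ solves $\partial_tg+\dv(gu)=G\in L^1_TL^1$, then for $\beta\in C^1(\mathbb R)$,
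\begin{equation}
\label{renorm}
\Big[\int\beta(g)\Big]_0^t=\int_0^t\!\!\int\Big(\big(\beta(g)-g\beta'(g)\big)\dv u+\beta'(g)G\Big)\,.
\end{equation}

\begin{lem}
\label{density}
There holds $\|R(t)\|_2^2\leq C\,t\,Y(t)$.
\end{lem}

\textsc{Proof:} We have $\partial_tR+\dv(Ru)=-\dv(\bar\rho U)$, and $\|\dv(\bar\rho U)\|_2\leq C\|U\|_{H^1}$ since $\bar\rho$ is bounded and $\nabla\bar\rho\in L^\infty_TL^n$. Apply~(\ref{renorm}) with $\beta(R)=R^2$, and write $\dv u=\dv\bar u+\dv U$. As $R$ is bounded,
$$
\frac d{dt}\|R\|_2^2\leq C\Lambda\|R\|_2^2+C\|R\|_2\|U\|_{H^1}\,.
$$
Hence $\|R(t)\|_2\leq C\int_0^t\|U\|_{H^1}\leq C\sqrt{t\,Y(t)}$. $\blacksquare$

\bigskip

Since $a$ need not be integrable near $t=0$, we test against $\bar u$ only from a positive time $\tau$ onwards. The next lemma controls the resulting error.

\begin{lem}
\label{initial}
Along a sequence $\tau\to0$,
$$
\int\rho\Big(u\cdot\bar u-\frac12|\bar u|^2\Big)(\tau)\geq\frac12\int\rho_0|u_0|^2-o(1)\,.
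$$
\end{lem}

\textsc{Proof:} Since $\Lambda+\|\nabla\bar u\|_2^2$ is integrable, we can choose $\tau\to0$, outside any given null set, with $\tau\Lambda(\tau)+\tau\|\nabla\bar u(\tau)\|_2^2\to0$. Let $w=\bar u(\tau)$, regarded as independent of time. Testing both momentum equations with $w$ on $[0,\tau]$ gives
$$
\Big|\int(\rho u-\bar\rho\bar u)(\tau)\cdot w\Big|\leq C\tau\Lambda(\tau)+C\sqrt\tau\,\|\nabla w\|_2=o(1)\,.
$$
Testing both mass equations with $|w|^2$ shows that $\|\sqrt{\rho(t)}\,w\|_2$ and $\|\sqrt{\bar\rho(t)}\,w\|_2$ are Lipschitz in $t$, with constant $C\Lambda(\tau)$. They agree at $t=0$, so they differ by $o(1)$ at $t=\tau$, where the second is bounded.

The left-hand side in the lemma is therefore $\frac12\int\bar\rho|\bar u|^2(\tau)+o(1)$. For any fixed smooth field $\psi$,
$$
\frac12\int\bar\rho|\bar u|^2(\tau)\geq\int\bar\rho\Big(\bar u\cdot\psi-\frac12|\psi|^2\Big)(\tau)\longrightarrow\int\rho_0\Big(u_0\cdot\psi-\frac12|\psi|^2\Big)\,,
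$$
and we let $\psi\to u_0$ in $L^2(\rho_0\,dx)$. $\blacksquare$

\bigskip

\textsc{Proof of Theorem~\ref{vacuum}:} On $[\tau,T]$, we have $\partial_t\bar\rho\in L^2L^2$ and $\partial_t\bar u=a-\bar u\cdot\nabla\bar u\in L^1L^1$. Leibniz' rule then turns the momentum equation into
\begin{equation}
\label{elliptic}
L\bar u=\bar\rho a+\nabla\bar\rho^\gamma\in L^2([\tau,T],L^n)\,.
\end{equation}
So on this interval $\bar u\in L^2W^{2,n}$ and $\partial_t\bar u\in L^1L^2$; in particular $Y$ is bounded there. Since $\rho$ is bounded, we may take $(w,k)=(\bar u_\ep,0)$ in~(\ref{test}) on $[\tau,t]$ and let $\ep\to0$.

Subtract the resulting identity from~(\ref{energy}), in which $\big[\int\frac{\rho^\gamma}{\gamma-1}\big]_0^t=-\int_0^t\!\int\rho^\gamma\dv u$ by~(\ref{renorm}). Express $B(\bar u,U)$ by means of~(\ref{elliptic}), and use Lemma~\ref{initial}. For almost every $t>\tau$, this gives
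\begin{equation*}
\begin{split}
\frac12\|\sqrt\rho\,U(t)\|_2^2&+\int_\tau^tB(U,U)\\
&\leq o(1)+\int_\tau^t\!\!\int\Big((\rho^\gamma-\bar\rho^\gamma)\dv U-R\,a\cdot U-\rho U\cdot(U\cdot\nabla\bar u)\Big)\\
&\leq o(1)+C\int_\tau^t\Big((1+\|a\|_n)\|R\|_2\|U\|_{H^1}+\Lambda Y\Big)\,,
\end{split}
\end{equation*}
where $o(1)$ does not depend on $t$, and $C$ does not depend on $\tau$. By~(\ref{poincare}), Young's inequality and Lemma~\ref{density},
$$
Y(t)\leq o(1)+C\int_\tau^t\big(1+\Lambda(s)+s\|a(s)\|_n^2\big)\,Y(s)\,ds\,.
$$
The coefficient is integrable on $[0,T]$. Applying Gronwall's lemma and letting $\tau\to0$, we find $Y=0$. Hence $U=0$, and $R=0$ by Lemma~\ref{density}. $\blacksquare$

\end{document}
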